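\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\rh}{\rho_{\rm hom}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Logarithmic Sobolev inequalities]{On the homogenization of logarithmic Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limit of the optimal logarithmic Sobolev constant of a confined
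Gibbs measure whose potential carries a bounded, rapidly oscillating
perturbation, periodic or stationary ergodic. The limit is the smaller of the
homogenized constant and a second constant, given by a family of spectral
problems with drift. Blanchet, Dolbeault and Kowalczyk left open whether the
homogenized constant is the limit for periodic perturbations of the Gaussian
measure. We show that this is false for an open dense set of perturbations in
every dimension, and true for sinusoids of any amplitude. For two-phase media and
random alloys the limit is explicit and depends only on the contrast.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}
Diffusions in rough energy landscapes appear in chemical physics \cite{Zw} and in
models of molecular motors \cite{BDK}. The decay of their relative entropy is
controlled by a logarithmic Sobolev inequality (see \cite[Chapter 5]{BGL}), so
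one would like to know its optimal constant when the roughness is much finer than
the confinement. The model problem is the following. Let $\phi$ be bounded and
$Y$-periodic, with $Y:=]0,1[^d$, and let $\mu_\ve$ be the probability measure on
$\R^d$ with density proportional to $\exp(-|x|^2/2-\phi(x/\ve))$. Let $\rho_\ve$
be the largest constant such that
\begin{equation}
\label{eq:intro}
\rho_\ve\int_{\R^d} f^2\log\frac{f^2}{\int f^2\dd\mu_\ve}\dd\mu_\ve
\le 2\int_{\R^d}|\nabla f|^2\dd\mu_\ve\qquad\mbox{for all }f\in C_c^\infty(\R^d).
\end{equation}
If $\phi=0$, then $\rho_\ve=1$ by the theorem of Gross \cite{Gr}. Homogenizing
both sides of \eqref{eq:intro} gives a Gaussian inequality whose optimal constant
is the smallest eigenvalue $K$ of the effective diffusion matrix. For $d=1$ this
is $K=(\int_Ye^{\phi}\int_Ye^{-\phi})^{-1}$.

The problem was introduced by Blanchet, Dolbeault and Kowalczyk \cite{BDK} in
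their study of Brownian ratchets. They showed that the Poincar\'e constant
converges to its homogenized value, as do the constants of Beckner's
inequalities, which interpolate between the Poincar\'e inequality and
\eqref{eq:intro}. For $\rho_\ve$ they obtained the asymptotic upper bound $K$ and
the lower bound $e^{-b}$, where $b$ is the oscillation of $\phi$, and they left
open whether the limit is $K$. The lower bound comes from the perturbation lemma
of Holley and Stroock \cite{HS}. That comparison is still the usual source of
$\ve$-uniform constants (see, e.g., \cite{GY}), and to our knowledge the limit
has not been identified since.

Our main result, Theorem \ref{thm:hom}, gives for this problem
\begin{equation}
\label{eq:main}
\lim_{\ve\to0}\rho_\ve=\rho_*:=\inf_{\theta\in\R^d\setminus\{0\}}\frac{E(\theta)}{|\theta|^2},
\qquad
E(\theta)=\min_{g\in H^1_\#(Y)}
\frac{\int_Y|2\nabla g+\theta g|^2e^{-\phi}\dd y}{\int_Yg^2e^{-\phi}\dd y}.
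\end{equation}
The homogenized constant $K$ accounts only for the limit $\theta\to0$. From
\eqref{eq:main} we draw three conclusions.
\begin{itemize}
\item[(i)] In every dimension, $\rho_*<K$ for an open dense set of periodic
potentials, so the question of \cite{BDK} has a negative answer. The ratio
$\rho_*/K$ can be arbitrarily small.
\item[(ii)] For a sinusoid of any amplitude, $\rho_*=K$.
\item[(iii)] The bound $e^{-b}$ improves to $\rho_*\ge\cosh^{-2}(b/2)$. Equality
holds for all two-phase media with a smooth piece of interface and for random
alloys, whatever the volume fractions.
\end{itemize}
Theorem \ref{thm:hom} also covers stationary ergodic media and non-Gaussian
confinements. In particular it shows that the constant does homogenize for
superquadratic confinements.

Let us explain why a drift $\theta$ of order one enters \eqref{eq:main}. Near the
point $x=\theta/\ve$, and in the variable $y=x/\ve$, the density of $\mu_\ve$ is
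nearly proportional to $e^{-\phi(y)-\theta\cdot y}$. There the confining force is
as strong as the microscopic one, and the effective matrix no longer describes
the medium. A probability density $f^2\mu_\ve$ located near this point has entropy
about $|\theta|^2/(2\ve^2)$. With the best microscopic profile, the right hand
side of \eqref{eq:intro} is about $E(\theta)/(2\ve^2)$. The exponentially small
mass of the region plays no role, because \eqref{eq:intro} is homogeneous in $f$.
The main work is to show that no other choice of $f$ does better.

\begin{remark}
\label{rem:temp}
A related scaling is that of low temperature. In the variable $z=\ve x$ and with
$T=\ve^2$, the measure $\mu_\ve$ is the case $F(z)=|z|^2/2$ of
$$
\exp\Big(-\frac{F(z)}{T}-\phi\Big(\frac zT\Big)\Big)\dd z .
$$
For $\phi=0$, and $F$ with a unique minimizer and $\min F=0$, Chewi and Stromme
\cite{CS} proved under a mild bound on $\Delta F$ that $T$ times the optimal
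constant tends to the Polyak--\L ojasiewicz constant $\inf|\nabla F|^2/(2F)$.
Their proof uses convexity near the minimizer, which the oscillations destroy.
When $D^2F$ is bounded, Theorem \ref{thm:hom} extends their formula to rough
landscapes, with $E(\nabla F)$ in place of $|\nabla F|^2$.
\end{remark}

The paper is arranged as follows. Section \ref{sec:model} lists the hypotheses.
Section \ref{sec:qa} recalls the classical homogenization theorem and gives
uniform a priori estimates. In Section \ref{sec:fp} we introduce the spectral
problems with drift and use them to bound the entropy with a sharp leading
constant. Section \ref{sec:comp} contains the compactness argument that removes
the lower order term from this bound. Theorem \ref{thm:hom} is stated and proved
in Section \ref{sec:hom}. Section \ref{sec:per} treats periodic media: it
contains (i), (ii) and a rate of convergence. Section \ref{sec:two} treats
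two-phase media and random alloys.

\section{The model}
\label{sec:model}
Let $(\tau_y)_{y\in\R^d}$ be a measurable, measure preserving and ergodic action
on a probability space $(\Omega,\mathbb P)$, with expectation
$\langle\cdot\rangle$. The microscopic potential is
$\phi(y)=\tilde\phi(\tau_y\omega)$, with $\tilde\phi$ bounded and measurable.
Periodic media correspond to $\Omega=\R^d/\Z^d$. For them, all the almost sure
statements below hold for every $\omega$. We write
$$
w:=e^{-\phi},\quad w^\ve(x):=w\Big(\frac x\ve\Big),\quad
m:=\operatorname{ess\,inf}w,\quad M:=\operatorname{ess\,sup}w,\quad b:=\log\frac Mm .
$$
Adding a constant to $\phi$, we assume $\langle w\rangle=1$. The effective matrix
$A$ is given by
\begin{equation}
\label{eq:A}
A\xi\cdot\xi=\min_p\,\langle w|\xi+p|^2\rangle ,
\end{equation}
where $p$ runs over the stationary, square integrable, curl-free fields of mean
zero. In the periodic case, $p=\nabla\chi$ with $\chi\in H^1_\#(Y)$; the subscript
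$\#$ indicates $Y$-periodicity. The smallest eigenvalue $K$ of $A$ satisfies the
classical bounds \cite{JKO}
\begin{equation}
\label{eq:VR}
\langle w^{-1}\rangle^{-1}\le K\le1,
\end{equation}
with equality on the left if $d=1$.

The confining potential $U_\ve\in C^2(\R^d)$, $0<\ve\le1$, is of one of three
types. The letters $c,C$ denote positive constants independent of $\ve$.
\begin{itemize}
\item[(C1)] \emph{Quadratic growth.} $U_\ve=U$, the Hessian $D^2U$ is bounded, and
$R^{-2}U(Rz)\to F(z)$ locally uniformly as $R\to\infty$, with $F(z)>0$ for $z\ne0$.
\item[(C2)] \emph{Low temperature.} $U_\ve(x)=\ve^{-2}F(\ve x)$, where $D^2F$ is
bounded, $F(0)=0$ and $c|z|^2\le F(z)\le C|\nabla F(z)|^2$. Here we put
$U(x):=\frac12D^2F(0)x\cdot x$.
\item[(C3)] \emph{Superquadratic growth.} $U_\ve=U\ge c|x|^2-C$, and
$U+|\Delta U|=o(|\nabla U|^2)$ as $|x|\to\infty$.
\end{itemize}
The Gaussian potential satisfies both (C1) and (C2), and the double well
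$(|x|^2-1)^2$ satisfies (C3).

Under (C1) the rescaled potentials have uniformly bounded Hessians, so they
converge in $C^1_{\rm loc}$. Hence $F$ is $C^1$ and $2$-homogeneous,
$|\nabla F(z)|\ge c|z|$ by Euler's identity, and
\begin{equation}
\label{eq:UF}
U=F+o(|x|^2),\qquad\nabla U=\nabla F+o(|x|)\qquad\mbox{as }|x|\to\infty .
\end{equation}
In all three cases $U_\ve\to U$ locally uniformly, and
\begin{equation}
\label{eq:growth}
c|x|^2-C\le U_\ve\le C(1+|\nabla U_\ve|^2),\qquad
\Delta U_\ve\le\frac14|\nabla U_\ve|^2+C .
\end{equation}

We consider the probability measures
$$
{\rm d}\mu_\ve=Z_\ve^{-1}w^\ve e^{-U_\ve}\dd x,\qquad{\rm d}\mu=Z^{-1}e^{-U}\dd x,
$$
where $c\le Z_\ve\le C$, and the energies
$$
\cE_\ve(f):=\int|\nabla f|^2\dd\mu_\ve,\qquad\cE(f):=\int A\nabla f\cdot\nabla f\dd\mu .
$$
Integrals without a domain are over $\R^d$. The norm of $L^2(\mu_\ve)$ is
$\|\cdot\|_\ve$, and $\cH_\ve$ is the space of $f\in H^1_{\rm loc}(\R^d)$ with
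$\|f\|_\ve^2+\cE_\ve(f)<\infty$. By truncation and mollification,
$C_c^\infty(\R^d)$ is dense in $\cH_\ve$. With
$\Ent_\nu(f^2):=\int f^2\log(f^2/\int f^2\dd\nu)\dd\nu$, we set
\begin{equation}
\label{eq:rho}
\rho_\ve:=\inf\frac{2\cE_\ve(f)}{\Ent_{\mu_\ve}(f^2)},\qquad
\rh:=\inf\frac{2\cE(f)}{\Ent_\mu(f^2)} ,
\end{equation}
the infima being over nonzero $f\in C_c^\infty(\R^d)$. The corresponding
inequalities extend to square integrable functions of finite energy by Fatou's
lemma.

\section{Qualitative Analysis}
\label{sec:qa}
We first recall the homogenization theorem in its variational form.

\begin{proposition}[see {\cite[Chapters 1, 5 and 7]{JKO}}]
\label{prop:class}
Almost surely, $w^\ve\rightharpoonup1$ weakly-$*$ in $L^\infty(\R^d)$, and the
following holds for every ball $B$ and every positive $\psi\in C(\overline B)$.

(i) If $v_\ve\rightharpoonup v$ in $H^1(B)$ along a sequence $\ve\to0$, then
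$$
\liminf_{\ve\to0}\int_B|\nabla v_\ve|^2w^\ve\psi\dd x\ge\int_BA\nabla v\cdot\nabla v\,\psi\dd x .
$$

(ii) Every $v\in H^1_0(B)$ is the weak limit of functions $v_\ve\in H^1_0(B)$ for
which the integrals on the left converge to the integral on the right.
\end{proposition}

The usual statement has $\psi=1$ and holds on every bounded Lipschitz domain. The
weight is added by cutting $B$ into pieces on which $\psi$ is nearly constant.
Clearly $\psi$ may also be replaced on the left by functions converging uniformly
to it. Note that $Z_\ve\to Z$ by \eqref{eq:growth}, so the density of $\mu_\ve$
converges weakly-$*$ to that of $\mu$.

It is convenient to write the entropy with the non-negative function
$\Psi(t):=t^2\log t^2-t^2+1$:
\begin{equation}
\label{eq:ent}
\Ent_{\mu_\ve}(f^2)=\int\Psi(f)\dd\mu_\ve-\Psi(\|f\|_\ve).
\end{equation}
Expanding at $s=0$ and at infinity, we find
\begin{equation}
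\label{eq:Psi}
\Psi(1+s)=s^2\log_+(s^2)+s^2\beta(s),
\end{equation}
where $\beta$ is bounded and continuous on $\R$ and $\beta(0)=2$. The use of the
Sobolev inequality in the next lemma goes back to Rosen \cite{Ros}.

\begin{lemma}
\label{lem:apriori}
For all $h\in\cH_\ve$ and all non-negative $f\in\cH_\ve$,
\begin{gather}
\label{eq:moment}
\int\big(|x|^2+|U_\ve|+|\nabla U_\ve|^2\big)h^2\dd\mu_\ve\le C\big(\|h\|_\ve^2+\cE_\ve(h)\big),\\
\label{eq:poinc}
\big\|f-\|f\|_\ve\big\|_\ve^2\le2\Var_{\mu_\ve}(f)\le C\cE_\ve(f).
\end{gather}
If $0<\|h\|_\ve\le2$, then also
\begin{equation}
\label{eq:rosen}
\int\Psi(1+h)\dd\mu_\ve\le\int U_\ve h^2\dd\mu_\ve
+C\|h\|_\ve^2\log\Big(2+\frac{\cE_\ve(h)}{\|h\|_\ve^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $h\in C_c^\infty(\R^d)$ and $G=he^{-U_\ve/2}$. An integration by parts gives
$$
\int|\nabla h|^2e^{-U_\ve}\dd x=\int|\nabla G|^2\dd x
+\frac14\int\big(|\nabla U_\ve|^2-2\Delta U_\ve\big)G^2\dd x .
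$$
Since $c\le w^\ve/Z_\ve\le C$, this and \eqref{eq:growth} yield \eqref{eq:moment}
and
\begin{equation}
\label{eq:G}
\|he^{-U_\ve/2}\|^2_{H^1(\R^d)}\le C\big(\|h\|_\ve^2+\cE_\ve(h)\big).
\end{equation}
Both estimates extend to $\cH_\ve$ by density.

Fix $R$ with $CR^{-2}\le\frac12$, where $C$ is the constant in \eqref{eq:moment},
and let $a$ be the Lebesgue average of $f$ over $B_R$. The Poincar\'e inequality
on $B_R$, and \eqref{eq:moment} outside $B_R$, give
$$
\|f-a\|_\ve^2\le C\cE_\ve(f)+\frac12\big(\|f-a\|_\ve^2+\cE_\ve(f)\big).
$$
This bounds the variance. With $n=\|f\|_\ve$ and $\bar f=\int f\dd\mu_\ve\in[0,n]$
we have $\|f-n\|_\ve^2=2n(n-\bar f)\le2(n^2-\bar f^2)$, which completes
\eqref{eq:poinc}.

Finally let $v=h/\|h\|_\ve$, and let $p$ be the Lebesgue density of the
probability measure $v^2\mu_\ve$. By \eqref{eq:Psi},
$$
\Psi(1+h)\le\|h\|_\ve^2\big(v^2\log v^2+1+Cv^2\big),\qquad\log v^2\le\log p+U_\ve+C .
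$$
Jensen's inequality, the embedding $H^1(\R^d)\subset L^{2+2/d}(\R^d)$ and
\eqref{eq:G} give
$$
\int p\log p\dd x\le d\log\int p^{1+1/d}\dd x\le C\log(2+\cE_\ve(v)),
$$
and \eqref{eq:rosen} follows.
\end{proof}

\begin{remark}
By \eqref{eq:rosen}, a large entropy comes essentially from the potential energy
$\int U_\ve h^2\dd\mu_\ve$. The bound \eqref{eq:moment} on this term treats
$w^\ve$ as a bounded perturbation, so its constant is not sharp.
\end{remark}

\section{Factorization Principle}
\label{sec:fp}
To find the sharp constant we factor $e^{U_\ve/2}$ out of the unknown and compare
with a spectral problem in which the force $\nabla U_\ve$ is frozen. For periodic
operators, spectral problems with an exponential parameter go back to Agmon
\cite{Ag}. Factorization by cell eigenfunctions was brought into homogenization
by Vanninathan \cite{Va}, and was combined with the exponential parameter by
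Capdeboscq \cite{Ca}. A random medium has no cell eigenfunction in general, so we
pose the problem in the whole space:
\begin{equation}
\label{eq:E}
Q_\theta(g):=\frac{\int w|2\nabla g+\theta g|^2\dd y}{\int wg^2\dd y},\qquad
E(\theta):=\inf_{g\in H^1(\R^d)\setminus\{0\}}Q_\theta(g).
\end{equation}
The substitution $g=e^{-\theta\cdot y/2}f$ shows that $E(\theta)/4$ is the bottom
of the spectrum of $-\Delta+(\nabla\phi+\theta)\cdot\nabla$, defined by its
quadratic form in $L^2(we^{-\theta\cdot y}{\rm d}y)$. For periodic media,
Lemma \ref{lem:cell} below identifies \eqref{eq:E} with the cell formula in
\eqref{eq:main}. In the variable $x=\ve y$ we have
\begin{equation}
\label{eq:Eeps}
E_\ve(\xi):=\frac{E(\ve\xi)}{\ve^2}
=\inf_{G\in H^1(\R^d)\setminus\{0\}}\frac{\int w^\ve|2\nabla G+\xi G|^2\dd x}{\int w^\ve G^2\dd x}.
\end{equation}

\begin{lemma}
\label{lem:E}
Almost surely, $E$ equals a deterministic function and has the following
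properties.

(i) The functions $\sqrt E$ and $\sqrt{E_\ve}$ are $1$-Lipschitz.

(ii) $\cosh^{-2}(b/2)\,|\theta|^2\le E(\theta)\le|\theta|^2$ for all $\theta\in\R^d$.

(iii) $\limsup_{\ve\to0}E_\ve(\xi)\le A\xi\cdot\xi$ for all $\xi\in\R^d$.

(iv) For all $\theta,z\in\R^d$ and $\eta>0$, there are $g\in C_c^\infty(\R^d)$ and
points $y_\ve$ such that $\ve^2y_\ve\to z$ and
$Q_\theta(g(\cdot-y_\ve))\le E(\theta)+\eta$.
\end{lemma}

\begin{proof}
By the triangle inequality in $L^2(w\dd y)$, each function
$\theta\mapsto\sqrt{Q_\theta(g)}$ is $1$-Lipschitz. This proves (i). The infimum in
\eqref{eq:E} may be taken over a fixed countable set
$\mathcal G\subset C_c^\infty(\R^d)$, so $E(\theta)$ is measurable in $\omega$. It
is translation invariant, hence almost surely constant. This holds for all
rational $\theta$ at once, and then for all $\theta$ by (i).

Dilating a test function shows that $E(0)=0$, and the upper bound in (ii) follows
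from (i). Now let $\int g^2\dd y=1$. Then
$\int g\,\theta\cdot(2\nabla g+\theta g)\dd y=|\theta|^2$, and the Cauchy--Schwarz
inequality gives
$$
|\theta|^2\le Q_\theta(g)\int wg^2\dd y\int w^{-1}g^2\dd y .
$$
Integrating $w+mM/w\le m+M$ and using the inequality of arithmetic and geometric
means, we obtain Kantorovich's inequality
\begin{equation}
\label{eq:kant}
\int wg^2\dd y\int w^{-1}g^2\dd y\le\frac{(m+M)^2}{4mM}=\cosh^2\frac b2 .
\end{equation}
This proves (ii).

Let $G\in C_c^\infty(\R^d)$ be nonzero. Apply Proposition \ref{prop:class}(ii) to
$v=e^{\xi\cdot x/2}G$ with $\psi=e^{-\xi\cdot x}$, and test \eqref{eq:Eeps} with
$e^{-\xi\cdot x/2}v_\ve$. We get
$$
\limsup_{\ve\to0}E_\ve(\xi)\le
\frac{\int A(2\nabla G+\xi G)\cdot(2\nabla G+\xi G)\dd x}{\int G^2\dd x}.
$$
Dilating $G$ gives (iii).

By the Lipschitz bounds, it suffices to prove (iv) for rational $\theta$ and
$\eta$. For some $g\in\mathcal G$ the event
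$\mathcal A=\{Q_\theta(g)\le E(\theta)+\eta\}$ has positive probability. By the
ergodic theorem \cite[Chapter 7]{JKO}, almost surely the functions
$z\mapsto\mathbf 1_{\mathcal A}(\tau_{z/\ve^2}\omega)$ converge weakly-$*$ to
$\mathbb P(\mathcal A)>0$. Hence every ball meets the set
$\ve^2\{y:\tau_y\omega\in\mathcal A\}$ once $\ve$ is small, which is (iv). In the
periodic case one simply takes $y_\ve\in\Z^d$.
\end{proof}

From now on $\omega$ is fixed so that Proposition \ref{prop:class} and Lemma
\ref{lem:E} hold. We define the \emph{constant at infinity}
\begin{equation}
\label{eq:kappa}
\kappa:=\inf_{z\ne0}\frac{E(\nabla F(z))}{2F(z)}\ \mbox{ under (C1) or (C2)},
\qquad\kappa:=+\infty\ \mbox{ under (C3)}.
\end{equation}
It is positive by Lemma \ref{lem:E}(ii).

To pass from a frozen force to $\nabla U_\ve$, we average \eqref{eq:Eeps} over
$\xi$, as in the method of coherent states (see, e.g., \cite{Lieb}). Let $\gamma$
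be the standard Gaussian density on $\R^d$.

\begin{lemma}
\label{lem:hardy}
Under (C1) or (C2), every $h\in\cH_\ve$ satisfies
\begin{equation}
\label{eq:hardy}
\int(E_\ve*\gamma)(\nabla U_\ve)\,h^2\dd\mu_\ve\le4\cE_\ve(h)+C\|h\|_\ve^2 .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $h\in C_c^\infty(\R^d)$. For $\xi\in\R^d$ put
$u=\nabla U_\ve(x)-\xi$ and $G_\xi=he^{-U_\ve/2}\sqrt{\gamma(u)}$. By the chain
rule,
$$
2\nabla G_\xi+\xi G_\xi
=e^{-U_\ve/2}\sqrt{\gamma(u)}\,\big(2\nabla h-h\,({\rm Id}+D^2U_\ve)u\big).
$$
Integrate over $\xi$ the inequality
$E_\ve(\xi)\int w^\ve G_\xi^2\dd x\le\int w^\ve|2\nabla G_\xi+\xi G_\xi|^2\dd x$,
and divide by $Z_\ve$. The left hand side becomes that of \eqref{eq:hardy}. On the
right, the cross term is odd in $u$ and integrates to zero for each $x$. What
remains is
$$
4\cE_\ve(h)+\int{\rm tr}\big(({\rm Id}+D^2U_\ve)^2\big)h^2\dd\mu_\ve ,
$$
and $D^2U_\ve$ is bounded uniformly in $\ve$.
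\end{proof}

\begin{proposition}
\label{prop:defect}
For every $0<r<\kappa$ there is $C_r$, independent of $\ve$, such that
\begin{equation}
\label{eq:defect}
\int\Psi(1+h)\dd\mu_\ve\le\frac2r\,\cE_\ve(h)+C_r\|h\|_\ve^2
\end{equation}
for all $h\in\cH_\ve$ with $\|h\|_\ve\le2$.
\end{proposition}

\begin{proof}
Fix $r<r'<\kappa$. It suffices to prove
\begin{equation}
\label{eq:pot}
\int U_\ve h^2\dd\mu_\ve\le\frac2{r'}\,\cE_\ve(h)+C\|h\|_\ve^2 ,
\end{equation}
because the logarithmic term in \eqref{eq:rosen} is at most
$(\frac2r-\frac2{r'})\cE_\ve(h)+C\|h\|_\ve^2$.

Under (C3) we have $U\le\eta|\nabla U|^2+C_\eta$ for every $\eta>0$, and
\eqref{eq:pot} follows from \eqref{eq:moment}. In the other two cases we use
\begin{equation}
\label{eq:mink}
\sqrt{E_\ve*\gamma}\ge\sqrt{E_\ve}-\sqrt d ,
\end{equation}
which follows from Lemma \ref{lem:E}(i) and the triangle inequality in
$L^2(\gamma)$. Under (C2),
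$$
E_\ve(\nabla U_\ve(x))=\ve^{-2}E(\nabla F(\ve x))\ge2\kappa U_\ve(x).
$$
Under (C1), homogeneity gives in the same way $E_\ve(\nabla F)\ge2\kappa F$. By
\eqref{eq:UF} and Lemma \ref{lem:E}(i),
$$
\sqrt{E_\ve(\nabla U)}\ge\sqrt{2\kappa U}-o(|x|)\qquad\mbox{as }|x|\to\infty,
$$
uniformly in $\ve$. In both cases
$(E_\ve*\gamma)(\nabla U_\ve)\ge2r'U_\ve-C$ on $\R^d$, and \eqref{eq:hardy} gives
\eqref{eq:pot}.
\end{proof}

\section{Concentration and Compactness}
\label{sec:comp}
Absorbing the last term of \eqref{eq:defect} by the Poincar\'e inequality would
spoil the constant. We therefore use \eqref{eq:defect} only far from the origin,
where this term is small by \eqref{eq:moment}, and we homogenize near the origin.
The splitting is in the spirit of concentration-compactness \cite{Lions}. The
treatment of almost constant functions follows an idea of Rothaus \cite{Rot}.

\begin{theorem}
\label{thm:comp}
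Let $r>0$. Along a sequence $\ve\to0$, let $g_\ve\in\cH_\ve$ satisfy
\begin{equation}
\label{eq:comp:hyp}
0<\|g_\ve\|_\ve\le2,\qquad\|g_\ve\|_\ve^2\le C\cE_\ve(g_\ve).
\end{equation}
Assume that \eqref{eq:defect} holds, with one constant $C_r$, for all
$h=\zeta g_\ve$ with $\zeta:\R^d\to[0,1]$ Lipschitz. Then
\begin{equation}
\label{eq:comp}
\limsup_{\ve\to0}\frac{\Ent_{\mu_\ve}((1+g_\ve)^2)}{2\cE_\ve(g_\ve)}
\le\max\Big\{\frac1r,\frac1{\rh}\Big\}.
\end{equation}
\end{theorem}

\begin{proof}
We may assume $\rh>0$. Put $t_\ve=\|g_\ve\|_\ve$ and $v_\ve=g_\ve/t_\ve$. Take a
subsequence realizing the upper limit, along which $t_\ve\to t\in[0,2]$ and
$\cE_\ve(v_\ve)\to\sigma$. By \eqref{eq:comp:hyp}, $0<\sigma\le\infty$. If
$\sigma=\infty$, then \eqref{eq:comp} follows from \eqref{eq:ent} and from
\eqref{eq:defect} with $h=g_\ve$.

Suppose $\sigma<\infty$. After a further extraction, $v_\ve\to v$ weakly in
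$H^1_{\rm loc}$ and strongly in $L^q_{\rm loc}$, with $q=2+2/d$. By
\eqref{eq:moment},
\begin{equation}
\label{eq:tail}
\int_{|x|>R}v_\ve^2\dd\mu_\ve\le CR^{-2}.
\end{equation}
Hence $\int v^2\dd\mu=1$, and $\bar v_\ve:=\int v_\ve\dd\mu_\ve$ tends to
$\bar v:=\int v\dd\mu$. Also $\cE(v)\le\sigma$ by Proposition \ref{prop:class}(i).

Set $\Psi_t(s):=t^{-2}\Psi(1+ts)$ for $t>0$ and $\Psi_0(s):=2s^2$. By
\eqref{eq:Psi}, this function is jointly continuous on $[0,2]\times\R$ and
satisfies $0\le\Psi_t(s)\le C(1+|s|^q)$. So
$\Psi_{t_\ve}(v_\ve)\to\Psi_t(v)$ in $L^1_{\rm loc}$, and for each $R\ge1$,
\begin{equation}
\label{eq:near}
\lim_{\ve\to0}\int_{B_{2R}}\Psi_{t_\ve}(v_\ve)\dd\mu_\ve=\int_{B_{2R}}\Psi_t(v)\dd\mu .
\end{equation}
Take $\zeta$ equal to $0$ on $B_R$ and to $1$ outside $B_{2R}$, with
$|\nabla\zeta|\le1/R$. Using \eqref{eq:defect} for $\zeta g_\ve$, and then
\eqref{eq:tail}, we obtain
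\begin{equation}
\label{eq:far}
\begin{aligned}
\int_{|x|>2R}\Psi_{t_\ve}(v_\ve)\dd\mu_\ve
&\le\frac2r\cE_\ve(\zeta v_\ve)+C_r\|\zeta v_\ve\|_\ve^2\\
&\le\frac2r\Big(\cE_\ve(v_\ve)-\int_{B_R}|\nabla v_\ve|^2\dd\mu_\ve\Big)+\frac CR .
\end{aligned}
\end{equation}
Add \eqref{eq:near} and \eqref{eq:far}, apply Proposition \ref{prop:class}(i) on
$B_R$, and let $R\to\infty$. This gives
$$
\limsup_{\ve\to0}\int\Psi_{t_\ve}(v_\ve)\dd\mu_\ve
\le\int\Psi_t(v)\dd\mu+\frac2r\big(\sigma-\cE(v)\big).
$$
Since $\|1+g_\ve\|_\ve^2=1+2t_\ve\bar v_\ve+t_\ve^2$, the numbers
$t_\ve^{-2}\Psi(\|1+g_\ve\|_\ve)$ tend to $t^{-2}\Psi(\|1+tv\|_{L^2(\mu)})$ if
$t>0$, and to $2\bar v^2$ if $t=0$. By \eqref{eq:ent},
$$
\limsup_{\ve\to0}t_\ve^{-2}\Ent_{\mu_\ve}((1+g_\ve)^2)\le S+\frac2r\big(\sigma-\cE(v)\big),
$$
where $S=t^{-2}\Ent_\mu((1+tv)^2)$ if $t>0$ and $S=2\Var_\mu(v)$ if $t=0$. In both
cases $S\le2\cE(v)/\rh$. For $t=0$ this is the Poincar\'e inequality obtained by
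linearizing the logarithmic Sobolev inequality \cite[Proposition 5.1.3]{BGL}.
Dividing by $2\sigma$ proves \eqref{eq:comp}.
\end{proof}

\section{Homogenization Result}
\label{sec:hom}
We can now identify the limit of the optimal constants.

\begin{theorem}
\label{thm:hom}
Let $\phi$ be bounded, stationary and ergodic, and assume (C1), (C2) or (C3).
Then, almost surely,
\begin{equation}
\label{eq:limit}
\lim_{\ve\to0}\rho_\ve=\min\{\rh,\kappa\},
\end{equation}
with $\rh$ and $\kappa$ given by \eqref{eq:rho} and \eqref{eq:kappa}. The limit is
$\kappa$ under (C2) and $\rh$ under (C3). For the Gaussian confinement
$U_\ve=|x|^2/2$ we have $\rh=K$ and
\begin{equation}
\label{eq:gauss}
\lim_{\ve\to0}\rho_\ve=\rho_*=\inf_{\theta\ne0}\frac{E(\theta)}{|\theta|^2},
\qquad\cosh^{-2}\frac b2\le\rho_*\le K .
\end{equation}
\end{theorem}

\begin{remark}
The constant $\kappa$ plays no role in the Poincar\'e inequality. By
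\eqref{eq:tail}, sequences of bounded energy lose no variance at infinity, so
Proposition \ref{prop:class} implies that the spectral gap of
$(\mu_\ve,\cE_\ve)$ converges to that of $(\mu,\cE)$. In the Gaussian case the
limiting gap is $K$.
\end{remark}

\begin{remark}
In the notation of Remark \ref{rem:temp}, the change of variables $z=\ve x$
divides the optimal constant by $T=\ve^2$. Case (C2) thus says that the constant
at temperature $T$ is $(\kappa+o(1))/T$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
In a first step we prove the lower bound in \eqref{eq:limit}. Replacing $f$ by
$|f|$ in \eqref{eq:rho}, we find non-constant $f_\ve\ge0$ with $\|f_\ve\|_\ve=1$
and
$$
2\cE_\ve(f_\ve)\le(\rho_\ve+\ve)\Ent_{\mu_\ve}(f_\ve^2).
$$
By \eqref{eq:poinc}, the functions $g_\ve=f_\ve-1$ satisfy \eqref{eq:comp:hyp}.
Proposition \ref{prop:defect} and Theorem \ref{thm:comp} give
$\liminf\rho_\ve\ge\min\{\rh,r\}$ for every $0<r<\kappa$.

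In a second step we show that $\limsup\rho_\ve\le\rh$. Let $f\in C_c^\infty(\R^d)$
be nonzero, and let $f_\ve$ be given by Proposition \ref{prop:class}(ii) with
$\psi=e^{-U}$. Then $\cE_\ve(f_\ve)\to\cE(f)$. The $f_\ve$ are supported in a fixed
ball and converge in $L^{2+2/d}$, so their entropies converge as well. Hence
$\limsup\rho_\ve\le2\cE(f)/\Ent_\mu(f^2)$.

In a third step we show that $\limsup\rho_\ve\le\kappa$ under (C1) or (C2). Fix
$z\ne0$ and $\eta>0$, put $\theta=\nabla F(z)$, and take $g$ and $y_\ve$ from Lemma
\ref{lem:E}(iv). Define
$$
f_\ve(x):=c_\ve\,e^{U_\ve(x)/2}\,g\Big(\frac x\ve-y_\ve\Big),
$$
where $c_\ve$, of order $\ve^{-d/2}$, is such that $\|f_\ve\|_\ve=1$. Uniformly on
the support of $f_\ve$ we have $\ve x\to z$, and therefore $\ve^2U_\ve\to F(z)$
and $\ve\nabla U_\ve\to\theta$. It follows that
$$
4\ve^2\cE_\ve(f_\ve)=Q_\theta(g(\cdot-y_\ve))+o(1)\le E(\theta)+\eta+o(1)
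$$
and
$$
\ve^2\Ent_{\mu_\ve}(f_\ve^2)=\ve^2\int U_\ve f_\ve^2\dd\mu_\ve+O(\ve^2|\log\ve|)=F(z)+o(1).
$$
Thus $\limsup\rho_\ve\le(E(\theta)+\eta)/(2F(z))$. This completes the proof of
\eqref{eq:limit}.

It remains to compare $\kappa$ and $\rh$ under (C2). Let $H=D^2F(0)$, which is
positive definite. Take $z=\ve\xi$ in \eqref{eq:kappa} and let $\ve\to0$. Parts
(i) and (iii) of Lemma \ref{lem:E} give $\kappa\,H\xi\cdot\xi\le AH\xi\cdot H\xi$,
that is, $A\ge\kappa H^{-1}$. Gross's inequality for the Gaussian measure $\mu$
reads $\Ent_\mu(f^2)\le2\int H^{-1}\nabla f\cdot\nabla f\dd\mu$. Hence
$\rh\ge\kappa$. When $H={\rm Id}$, the same inequality gives $\rh\ge K$, and
equality follows by testing with $e^{\xi\cdot x}$, where $A\xi=K\xi$. The lower
bound in \eqref{eq:gauss} is Lemma \ref{lem:E}(ii).
\end{proof}

\section{Periodic Media}
\label{sec:per}
In this section $U_\ve=|x|^2/2$ and $\phi$ is $Y$-periodic, as in \cite{BDK}. Let
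$\chi_\theta\in H^1_\#(Y)$ be the corrector, defined by
${\rm div}(w(\theta+\nabla\chi_\theta))=0$ and $\int_Yw\chi_\theta\dd y=0$. It is
linear in $\theta$, and $\nabla\chi_\theta$ is the minimizer in \eqref{eq:A}. We
introduce the cubic form
\begin{equation}
\label{eq:T}
\mathcal T(\theta):=\int_Yw\,\chi_\theta\,\theta\cdot(\theta+\nabla\chi_\theta)\dd y .
\end{equation}

\begin{lemma}
\label{lem:cell}
The function $E$ of \eqref{eq:E} is given by the cell formula in \eqref{eq:main},
which has a positive continuous minimizer $\varphi$. For every bounded
$v\in H^1(\R^d)$ with compact support,
\begin{equation}
\label{eq:fact}
\int w|2\nabla(\varphi v)+\theta\varphi v|^2\dd y
=E(\theta)\int w\varphi^2v^2\dd y+4\int w\varphi^2|\nabla v|^2\dd y .
\end{equation}
Moreover, for small $\theta$,
\begin{equation}
\label{eq:taylor}
K|\theta|^2-C|\theta|^3\le E(\theta)\le A\theta\cdot\theta+\mathcal T(\theta)+C|\theta|^4 .
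\end{equation}
\end{lemma}

\begin{proof}
Call $E_\#$ the minimum in \eqref{eq:main}. It is attained by Rellich's theorem,
and the quotient is unchanged when $g$ is replaced by $|g|$. So there is a
minimizer $\varphi\ge0$. Periodizing test functions, we obtain
$$
\int w(2\nabla\varphi+\theta\varphi)\cdot(2\nabla g+\theta g)\dd y=E_\#\int w\varphi g\dd y
$$
for all compactly supported $g\in H^1(\R^d)$. By the H\"older estimate and
Harnack's inequality \cite[Chapter 8]{GT}, $\varphi$ is continuous and positive.
The choice $g=\varphi v^2$ gives \eqref{eq:fact} with $E_\#$ in place of
$E(\theta)$. Every function in $C_c^\infty(\R^d)$ has the form $\varphi v$, so
$E(\theta)\ge E_\#$. Dilating $v$ gives the reverse inequality.

For the upper bound in \eqref{eq:taylor}, take $g=1+\frac12\chi_\theta$. Then
$\int_Ywg^2\dd y\ge1$ and
$$
\int_Yw|2\nabla g+\theta g|^2\dd y
=A\theta\cdot\theta+\mathcal T(\theta)+\frac{|\theta|^2}4\int_Yw\chi_\theta^2\dd y .
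$$
For the lower bound, use the norm of $L^2(Y,w\dd y)$, normalize $\|\varphi\|=1$,
and put $\bar\varphi=\int_Yw\varphi\dd y$. We have
$\|2\nabla\varphi\|\le\sqrt{E(\theta)}+|\theta|\le2|\theta|$. Hence
$\|\varphi-\bar\varphi\|\le C|\theta|$ and $\bar\varphi\ge1-C|\theta|$. By
\eqref{eq:A},
\[
\sqrt{E(\theta)}\ge\|2\nabla\varphi+\theta\bar\varphi\|-C|\theta|^2
\ge\bar\varphi\sqrt K\,|\theta|-C|\theta|^2 .\qedhere
\]
\end{proof}

The next theorem answers the question of \cite{BDK}.

\begin{theorem}
\label{thm:generic}
If $\mathcal T(\xi)\ne0$ for some $\xi$ with $A\xi=K\xi$, then $\rho_*<K$. In every
dimension, the potentials $\phi$ with $\rho_*<K$ form an open dense subset of
$L^\infty_\#(Y)$, and of $C^k_\#(Y)$ for every $k\ge0$.
\end{theorem}

\begin{proof}
For the first claim, take $\theta=s\xi$ in \eqref{eq:taylor}, with $s$ small and
of sign opposite to that of $\mathcal T(\xi)$. Changing $\phi$ by $\eta$ in the
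uniform norm changes $\log\rho_*$ and $\log K$ by at most $2\eta$, so the set in
question is open.

To prove density we first build one example. Let $d=1$, let $\chi=\chi_1$, and let
$W$ be the periodic primitive of $w-1$ with mean zero. Since $w(1+\chi')=K$ and
$\int_0^1w\chi=0$,
\begin{equation}
\label{eq:T1}
\mathcal T(1)=K\int_0^1(1-w)\chi\dd y=K\int_0^1W\chi'\dd y=K^2\int_0^1\frac Ww\dd y .
\end{equation}
Take $w_\delta=1+\delta u$ with $u=\cos2\pi y+\sin4\pi y$. Then
$W=\frac\delta{2\pi}(\sin2\pi y-\frac12\cos4\pi y)$, and $\int_0^1W=\int_0^1Wu=0$.
Expanding $1/w_\delta$, we find
$$
\int_0^1\frac W{w_\delta}\dd y=\delta^2\int_0^1Wu^2\dd y+O(\delta^4)
=\frac{3\delta^3}{16\pi}+O(\delta^4),\qquad K=1-\delta^2+O(\delta^3).
$$
In dimension $d$, let $e^{-\phi_1(y)}=\prod_jw_{\delta_j}(y_j)$. The corrector in
the $j$-th direction depends on $y_j$ only. So we can choose small $\delta_j>0$
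such that $A$ is diagonal with distinct entries and $\mathcal T$ is nonzero on
each coordinate vector.

Now let $\phi_0$ be arbitrary and put $\phi_t=(1-t)\phi_0+t\phi_1$ for $t\in\R$.
The normalized weights are real analytic in $t$ with values in $L^\infty_\#(Y)$.
Hence the correctors, the matrix $A_t$ and the form $\mathcal T_t$ are real
analytic in $t$. By a theorem of Rellich \cite[Section II.6]{Ka}, the symmetric
matrices $A_t$ have an orthonormal eigenbasis $\xi_1(t),\dots,\xi_d(t)$ which is
real analytic in $t$. At $t=1$ these are coordinate vectors, up to sign. The
analytic function $\prod_j\mathcal T_t(\xi_j(t))$ is therefore nonzero at $t=1$,
and has finitely many zeros in $[0,1]$. The first claim thus applies to $\phi_t$
for all small $t>0$.
\end{proof}

The cubic form vanishes when $\phi$ has a center of symmetry. To prove that
$\rho_*=K$ one must then control $E(\theta)$ for all $\theta$. We do so for a
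class that contains the sinusoids $\lambda\sin2\pi y$, $\lambda>0$, and the
symmetric triangular waves.

\begin{theorem}
\label{thm:sine}
Let $d=1$ and let $\phi$ be Lipschitz and $1$-periodic. Assume that, up to an
additive constant, $\phi$ is odd, satisfies $\phi(\frac12-y)=\phi(y)$, and is
concave on $[0,\frac12]$. Then $\rho_*=K$. The same holds in dimension $d$ for
sums $\sum_j\phi_j(y_j)$ of such potentials.
\end{theorem}

\begin{proof}
We take $\phi$ odd, since additive constants do not affect $E$. Let
$\Lambda=\int_0^1\cosh\phi\dd y\ge1$. Then $\int_0^1e^{\pm\phi}\dd y=\Lambda$ and
$K=\Lambda^{-2}$. The reflection $y\mapsto\frac12-y$ shows that $E$ is even. Fix
$\theta>0$ and put $k=\theta/\Lambda$. After the substitution $G=e^{-\phi/2}g$,
the inequality $E(\theta)\ge K\theta^2$ becomes
\begin{equation}
\label{eq:sine}
\int_\R(DG)^2\dd y\ge k^2\int_\R G^2\dd y,\qquad DG:=2G'+(\phi'+\theta)G,
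\end{equation}
for compactly supported Lipschitz $G$. We prove it by constructing a multiplier.

Let $\psi_\pm$ solve
$$
\psi_\pm'=\pm\phi'+\theta-k\cosh\psi_\pm,\qquad\psi_\pm(0)=0,
$$
on their largest common interval of existence in $[0,\frac14]$. Write
$\psi_\pm=a\pm v$, so that
$$
a'=\theta-k\cosh a\cosh v,\qquad v'=\phi'-k\sinh a\sinh v .
$$
We claim that $a\ge0$. Let $R(y)=\exp(k\int_0^y\sinh a\cosh v)$ and
$$
(P_1,P_2,P_3,P_4):=R\,(\sinh a,\cosh a,\cosh v,\sinh v).
$$
Differentiating, we obtain the linear system
$$
P_1'=\theta P_2-kP_3,\quad P_2'=\theta P_1,\quad P_3'=\phi'P_4+kP_1,\quad P_4'=\phi'P_3,
$$
with initial value $(0,1,1,0)$. Solving the last three equations gives
$$
P_2(y)=1+\theta\int_0^yP_1\dd t,\qquad
P_3(y)=\cosh\phi(y)+k\int_0^y\cosh(\phi(y)-\phi(t))P_1(t)\dd t .
$$
Since $\theta=k\Lambda$, the first equation becomes the Volterra equation
\begin{equation}
\label{eq:volt}
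P_1(y)=k\int_0^y(\Lambda-\cosh\phi)\dd s
+k^2\int_0^yP_1(t)\int_t^y\big(\Lambda^2-\cosh(\phi(s)-\phi(t))\big)\dd s\dd t .
\end{equation}
On $[0,\frac14]$ the function $\phi$ is concave and non-decreasing, with
$\phi(0)=0$, and $\cosh\phi$ has average $\Lambda$. Hence
$0\le\phi(s)-\phi(t)\le\phi(s-t)$ for $t\le s$, and
$$
\int_t^y\cosh(\phi(s)-\phi(t))\dd s\le\int_0^{y-t}\cosh\phi\dd s\le\Lambda(y-t),
\qquad0\le t\le y\le\tfrac14 .
$$
Both the source and the kernel in \eqref{eq:volt} are thus non-negative. The
Neumann series gives $P_1\ge0$, which proves the claim. The functions $\psi_\pm$
are bounded above by their equations, and then below because
$\psi_++\psi_-\ge0$. So they exist on all of $[0,\frac14]$.

Define $\psi=\psi_+$ on $[0,\frac14[$ and $\psi(y)=-\psi_-(\frac12-y)$ on
$]\frac14,\frac12]$, and extend $\psi$ to an odd $1$-periodic function. By the
symmetries of $\phi$, it solves $\psi'=\phi'+\theta-k\cosh\psi$ away from
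$\pm\frac14+\Z$. At these points it jumps by $-2a(\frac14)\le0$. An integration by
parts therefore gives
$$
\int_\R e^\psi G\,DG\dd y\ge k\int_\R e^\psi\cosh\psi\,G^2\dd y
=\frac k2\int_\R(1+e^{2\psi})G^2\dd y .
$$
Since $e^\psi G\,DG\le\frac1{2k}(DG)^2+\frac k2e^{2\psi}G^2$, we obtain
\eqref{eq:sine}. So $\rho_*\ge K$, and equality follows from \eqref{eq:gauss}.

For a sum of such potentials, $A={\rm diag}(K_1,\dots,K_d)$. The one-dimensional
inequality on each coordinate line gives
$E(\theta)\ge\sum_jK_j\theta_j^2\ge K|\theta|^2$.
\end{proof}

In the generic situation of Theorem \ref{thm:generic} we also have a rate.

\begin{theorem}
\label{thm:rate}
Let $\phi$ be Lipschitz and periodic, with $\rho_*<K$. Then the infimum defining
$\rho_*$ is attained, and for small $\ve$,
$$
\rho_*-C\ve^2|\log\ve|\le\rho_\ve\le\rho_*+C\ve^2 .
$$
\end{theorem}

\begin{proof}
The substitution $G=e^{-\phi/2}g$ in \eqref{eq:E} gives
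$\sqrt{E(\theta)}\ge|\theta|-\|\nabla\phi\|_\infty$. Together with
\eqref{eq:taylor} and $\rho_*<K\le1$, this shows that the infimum is attained at
some $\theta\ne0$. Let $\varphi$ be the corresponding minimizer of Lemma
\ref{lem:cell}.

For the upper bound, fix an even nonzero $\zeta\in C_c^\infty(\R^d)$. Put
$u=x-\theta/\ve$, $G(x)=\varphi(x/\ve)\zeta(u)$ and $f=e^{|x|^2/4}G$. Then
$c\le\|f\|_\ve\le C$. The function $u\zeta(u)^2$ is Lipschitz with integral zero.
Freezing it on each cell of size $\ve$, we get
\begin{equation}
\label{eq:osc}
\int J\Big(\frac x\ve\Big)\,u\,\zeta(u)^2\dd x=O(\ve)\qquad\mbox{for every }J\in L^1_\#(Y).
\end{equation}
Expand $x=\theta/\ve+u$ in $4Z_\ve\cE_\ve(f)=\int w^\ve|2\nabla G+xG|^2\dd x$. The
main term is given by \eqref{eq:fact}. The cross term is $O(1)$ by
\eqref{eq:osc}, applied to the components of
$w\varphi(2\nabla\varphi+\theta\varphi)$. Expand $\log f^2=|x|^2/2+\log G^2$ in
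the same way, using \eqref{eq:osc} with $J=w\varphi^2$. The result is
$$
\frac{4\cE_\ve(f)}{\|f\|_\ve^2}=\frac{E(\theta)}{\ve^2}+O(1),\qquad
\frac{\Ent_{\mu_\ve}(f^2)}{\|f\|_\ve^2}=\frac{|\theta|^2}{2\ve^2}+O(1),
$$
whence $\rho_\ve\le\rho_*+C\ve^2$.

For the lower bound we need two variants of Proposition \ref{prop:defect}. First,
$(E_\ve*\gamma)(x)\ge\rho_*|x|^2$. Combining \eqref{eq:hardy}, \eqref{eq:rosen}
and $\log s\le\ve^2s+2|\log\ve|$, we obtain for $\|h\|_\ve\le2$
\begin{equation}
\label{eq:rate:far}
\int\Psi(1+h)\dd\mu_\ve\le\Big(\frac2{\rho_*}+C\ve^2\Big)\cE_\ve(h)+C|\log\ve|\,\|h\|_\ve^2 .
\end{equation}
Second, fix $\rho_*<r<r_1<K$. By \eqref{eq:taylor} there is $\delta>0$ such that
$E_\ve(x)\ge r_1|x|^2$ for $|x|\le2\delta/\ve$. By \eqref{eq:mink}, the proof of
Proposition \ref{prop:defect} then gives \eqref{eq:defect}, with this $r$, for all
$h$ with $\|h\|_\ve\le2$ that are supported in $\{|x|\le2\delta/\ve\}$.

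Let $f\in\cH_\ve$ with $f\ge0$ and $\|f\|_\ve=1$, and put $g=f-1$. By Lemma
\ref{lem:apriori},
\begin{equation}
\label{eq:N}
N:=\int_{|x|>\delta/\ve}g^2\dd\mu_\ve\le C\ve^2\cE_\ve(g).
\end{equation}
Choose $\zeta_1,\zeta_2\ge0$ with $\zeta_1^2+\zeta_2^2=1$ and
$|\nabla\zeta_i|\le C$, such that $\zeta_1=1$ on $B_{\delta/\ve}$ and $\zeta_1=0$
outside $B_{2\delta/\ve}$. Let $g_i=\zeta_ig$. Then
\begin{equation}
\label{eq:IMS}
\cE_\ve(g_1)+\cE_\ve(g_2)\le\cE_\ve(g)+CN,\qquad\|g_2\|_\ve^2\le N,\qquad
\big|\|1+g_1\|_\ve-1\big|^2\le N .
\end{equation}
By \eqref{eq:Psi} and the boundedness of $\zeta_i^2\log\zeta_i^2$,
$$
\Psi(1+g)\le\Psi(1+g_1)+\Psi(1+g_2)+Cg^2\,\mathbf 1_{\{|x|>\delta/\ve\}} .
$$
Integrate this inequality and use \eqref{eq:ent} and
\eqref{eq:rate:far}--\eqref{eq:IMS}. We find
\begin{equation}
\label{eq:split}
\Ent_{\mu_\ve}(f^2)\le\Ent_{\mu_\ve}((1+g_1)^2)+\frac2{\rho_*}\cE_\ve(g_2)
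+C\ve^2|\log\ve|\,\cE_\ve(g).
\end{equation}
We claim that, for $\ve$ small enough independently of $f$,
\begin{equation}
\label{eq:rate:near}
\Ent_{\mu_\ve}((1+g_1)^2)\le\frac2{\rho_*}\cE_\ve(g_1)+CN .
\end{equation}
Since $1+g_1\ge0$, \eqref{eq:poinc} and \eqref{eq:IMS} give
$\|g_1\|_\ve^2\le C(\cE_\ve(g_1)+N)$. If $\cE_\ve(g_1)\le N$, the claim follows
from \eqref{eq:defect}. If $\cE_\ve(g_1)>N$, then $g_1$ satisfies the hypotheses
of Theorem \ref{thm:comp} with uniform constants. As
$\max\{1/r,1/K\}<1/\rho_*$, that theorem rules out a sequence of counterexamples
with $\ve\to0$. Inserting \eqref{eq:rate:near} into \eqref{eq:split}, we conclude
that $\Ent_{\mu_\ve}(f^2)\le(2/\rho_*+C\ve^2|\log\ve|)\cE_\ve(f)$.
\end{proof}

\section{Two-phase Media and Random Alloys}
\label{sec:two}
We keep the Gaussian confinement and turn to two standard models of composite
materials. In a \emph{two-phase medium}, periodic or random, $\phi$ takes two
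values. We assume that, almost surely, the phases are separated by a $C^1$
hypersurface near at least one point. A \emph{random alloy} is given, up to the
normalizing constant, by
\begin{equation}
\label{eq:alloy}
\phi(y)=\sum_{j\in\Z^d}q_j\,\alpha(y-j-y_0).
\end{equation}
Here the $q_j$ are bounded, non-constant, independent and identically
distributed, and $y_0$ is uniform in $Y$ and independent of them. The function
$\alpha\ge0$ is measurable and compactly supported, with
$\sum_j\alpha(\cdot-j)=1$. The choice $\alpha=\mathbf 1_{[0,1[^d}$ gives a random
checkerboard.

\begin{theorem}
\label{thm:two}
For every two-phase medium and every random alloy, in any dimension, almost
surely
\begin{equation}
\label{eq:two}
\lim_{\ve\to0}\rho_\ve=\cosh^{-2}\frac b2 .
\end{equation}
This limit is strictly smaller than $K$, except possibly when $\phi$ takes
exactly two values, each with probability $\frac12$.
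\end{theorem}

\begin{remark}
The limit \eqref{eq:two} depends neither on the geometry nor on the proportions
of the phases. For the planar checkerboard with two equally likely values, the
Keller--Dykhne formula (see \cite{JKO}) gives $K=\sqrt{mM}=1/\cosh(b/2)$. In that
case the spectral gap tends to $K$ and the logarithmic Sobolev constant tends to
$K^2$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:two}]
In both models there are, almost surely, points $y_n$, lengths $\ell_n>0$ and a
unit vector $\nu$ such that
\begin{equation}
\label{eq:step}
w(y_n+\ell_ny)\to w_\infty(y):=M\,\mathbf 1_{\{y\cdot\nu>0\}}+m\,\mathbf 1_{\{y\cdot\nu<0\}}
\qquad\mbox{in }L^1_{\rm loc}(\R^d).
\end{equation}
For a two-phase medium, take a regular point of the interface and $\ell_n\to0$.
For an alloy, the Borel--Cantelli lemma provides, for each $n$, a cube of side
$2n^2$ with the following property: $q_j$ is within $1/n$ of its essential
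infimum on the upper half of the cube, and within $1/n$ of its essential supremum
on the lower half. Take its center for $y_n$, and $\ell_n=n$.

Test \eqref{eq:E} at $\theta=\nu/\ell_n$ with $g((y-y_n)/\ell_n)$. By
\eqref{eq:step} and dominated convergence,
$$
\rho_*\le\frac{\int w_\infty|2\nabla g+\nu g|^2\dd y}{\int w_\infty g^2\dd y}
\qquad\mbox{for all }g\in H^1(\R^d)\setminus\{0\}.
$$
Choose $g(y)=e^{-k|y\cdot\nu|/2}\zeta(y'/R)$, where $k=(M-m)/(M+m)$, $y'$ is the
component of $y$ orthogonal to $\nu$, and $\zeta$ is a smooth cut-off function
(omitted if $d=1$). Letting $R\to\infty$, we obtain
$$
\rho_*\le\frac{M(1-k)^2+m(1+k)^2}{M+m}=\frac{4mM}{(m+M)^2}=\cosh^{-2}\frac b2 .
$$
Together with \eqref{eq:gauss}, this proves \eqref{eq:two}.

The argument leading to \eqref{eq:kant} also gives
$\langle w\rangle\langle w^{-1}\rangle\le\cosh^2(b/2)$. Equality forces
$w\in\{m,M\}$ almost surely and $\langle w\rangle=(m+M)/2$. In all other cases
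$K>\cosh^{-2}(b/2)$ by \eqref{eq:VR}.
\end{proof}

Finally, the discrepancy can be as large as one wishes for smooth periodic
potentials.

\begin{corollary}
For every $d\ge1$ and $0<\eta<1$ there is $\phi\in C^\infty_\#(Y)$ such that
$K>1-\eta$ and $\lim_{\ve\to0}\rho_\ve<\eta$.
\end{corollary}

\begin{proof}
Choose $b$ with $\cosh^{-2}(b/2)<\eta$. Let $\phi$ equal $b$ on a periodic array
of balls and $0$ elsewhere, the balls being so small that
$(\int_Ye^\phi\int_Ye^{-\phi})^{-1}>1-\eta$. By Theorem \ref{thm:two} there are
$\theta$ and $g$ with $Q_\theta(g)<\eta|\theta|^2$. By dominated convergence, both
strict inequalities persist when $\phi$ is mollified on a small enough scale. The
conclusion follows from \eqref{eq:VR} and \eqref{eq:gauss}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{On positive solutions of elliptic equations with
periodic coefficients in $\R^n$, spectral results and extensions to elliptic
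operators on Riemannian manifolds}, in Differential Equations (Birmingham, 1983),
North-Holland Math. Stud. 92 (1984), 7--17.

\bibitem{BGL} D. Bakry, I. Gentil, M. Ledoux, \emph{Analysis and Geometry of
Markov Diffusion Operators}, Springer, 2014.

\bibitem{BDK} A. Blanchet, J. Dolbeault, M. Kowalczyk, \emph{Stochastic Stokes'
drift, homogenized functional inequalities, and large time behavior of Brownian
ratchets}, SIAM J. Math. Anal. 41 (2009), 46--76.

\bibitem{Ca} Y. Capdeboscq, \emph{Homogenization of a diffusion equation with
drift}, C. R. Acad. Sci. Paris S\'er. I Math. 327 (1998), 807--812.

\bibitem{CS} S. Chewi, A. J. Stromme, \emph{The ballistic limit of the log-Sobolev
constant equals the Polyak--\L ojasiewicz constant}, arXiv:2411.11415.

\bibitem{GY} Y. Gao, N. K. Yip, \emph{Homogenization and long time behavior of
Wasserstein gradient flow for McKean--Vlasov equation}, arXiv:2609.31945.

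\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Gr} L. Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. 97
(1975), 1061--1083.

\bibitem{HS} R. Holley, D. Stroock, \emph{Logarithmic Sobolev inequalities and
stochastic Ising models}, J. Statist. Phys. 46 (1987), 1159--1194.

\bibitem{JKO} V. V. Jikov, S. M. Kozlov, O. A. Oleinik, \emph{Homogenization of
Differential Operators and Integral Functionals}, Springer, 1994.

\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed.,
Springer, 1976.

\bibitem{Lieb} E. H. Lieb, \emph{Thomas--Fermi and related theories of atoms and
molecules}, Rev. Modern Phys. 53 (1981), 603--641.

\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the
calculus of variations. The locally compact case, part 1}, Ann. Inst. H.
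Poincar\'e Anal. Non Lin\'eaire 1 (1984), 109--145.

\bibitem{Ros} J. Rosen, \emph{Sobolev inequalities for weight spaces and
supercontractivity}, Trans. Amer. Math. Soc. 222 (1976), 367--376.

\bibitem{Rot} O. S. Rothaus, \emph{Diffusion on compact Riemannian manifolds and
logarithmic Sobolev inequalities}, J. Funct. Anal. 42 (1981), 102--109.

\bibitem{Va} M. Vanninathan, \emph{Homogenization of eigenvalue problems in
perforated domains}, Proc. Indian Acad. Sci. Math. Sci. 90 (1981), 239--271.

\bibitem{Zw} R. Zwanzig, \emph{Diffusion in a rough potential}, Proc. Natl. Acad.
Sci. USA 85 (1988), 2029--2030.

\end{thebibliography}

\end{document}
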